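\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\pa}{\partial}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Hc}{H_{\mathrm c}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Alt}{\mathrm{Alt}}

\title{Elliptic Partners of the Confined Calogero Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The conserved quantities of the confined Calogero model are those of the
Sutherland model, written in creation and annihilation operators. We find all
irreducible reflection groups of rank at least three whose Calogero model has
such a trigonometric or elliptic partner. Besides the known series $G(m,p,n)$
there are exactly four: $A_5$, $F_4$, $G_{25}$ and $G_{26}$. For these we
construct elliptic partners in which the energy acts as a coupling constant. In
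particular, the translation-invariant six-body Calogero model has a complete
family of commuting differential operators at every coupling.
\end{abstract}
\bigskip

Particles on a line with inverse-square and harmonic forces form one of the few
many-body systems whose spectrum is known exactly. In translation-invariant form
\cite{Cal} the Hamiltonian is
\begin{equation}
H=-\frac12\sum_{j=1}^N\frac{\pa^2}{\pa x_j^2}
+\sum_{j<k}\left\{\frac{(x_j-x_k)^2}{2N}+\frac{\beta(\beta-1)}{(x_j-x_k)^2}\right\}.
\label{HN}
\end{equation}
After the centre of mass is split off, this is the case $W=A_{N-1}$ of a model
attached to any finite reflection group $W$ of $\RR^n$ \cite{OP}:
\begin{equation}
\Hc=\frac12\sum_{j=1}^n\left(-\frac{\pa^2}{\pa x_j^2}+x_j^2\right)
+\sum_Y\frac{\beta_Y(\beta_Y-1)}{\alpha_Y(x)^2}.
\label{HW}
\end{equation}
Here $Y=\{\alpha_Y=0\}$ runs over the mirrors, $|\alpha_Y|^2=2$, and the
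couplings $\beta_Y$ are $W$-invariant. The levels are highly degenerate, and one
looks for $n$ independent commuting differential operators, one of which is $\Hc$.

For $S_N$ acting on $\RR^N$, Kakei \cite{K1} obtained these operators from the
Sutherland model by an isomorphism of algebras and of Fock spaces. He deduced that
the Jack polynomials in the creation operators give an orthogonal eigenbasis; see
also \cite{Las,UW,BF,Nek}. This is now called the Lassalle--Nekrasov
correspondence. It has been extended to type $B$ \cite{BF,K2}, to the complex
reflection groups $G(m,p,n)$ \cite{DO,Gr}, to quasi-invariants \cite{FHV} and to
deformed models \cite{Hal}. Khastgir, Pocklington and Sasaki \cite{KPS} found
conserved quantities of (\ref{HW}) for all root systems and proved commutativity
for the classical ones. The full noncommutative symmetry algebra is studied in
\cite{FH,BFH}.

All these commuting families use one number operator for each coordinate, so they
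need a group of monomial matrices. In type $A$ this means that the centre of mass
must be present and must oscillate with the frequency of the relative motion.
They do not cover the primitive groups of rank at least three, and in particular
not (\ref{HN}) with $N\geq5$.

In this letter we determine how far the correspondence extends. Let $W$ be a
finite reflection group, real or complex, of $V=\CC^n$. A {\it partner} of $W$
consists of
\begin{itemize}
\item an algebraic torus or an abelian variety $X$ of dimension $n-1$;
\item a finite group $G$ of group automorphisms of $X$, acting on the Lie algebra
as a reflection group;
\item an isomorphism of $X/G$ onto a Zariski open subset of $\PP(V)/W$, under which
the $G$-invariant polynomials in the momenta of $X$ become functions without
poles on $T^*\PP(V)$.
\end{itemize}
The invariant polynomials in the momenta are the leading terms of the integrals of
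a trigonometric or elliptic Calogero--Moser model on $X$. The absence of poles is
therefore necessary if those integrals are to be polynomials in coordinates and
Dunkl operators. For $W=G(m,p,n)$, take $G=S_n$ and let $X$ be $(\CC^*)^n$ modulo
the scalars and the diagonal matrices in $W$. The momenta are the symbols of
$x_j\pa/\pa x_j$, and one recovers the correspondence of \cite{K1,DO}.

We shall prove the following, for irreducible $W$ with $n\ge3$. Groups are
labelled as in the Shephard--Todd classification \cite{LT}.
\begin{enumerate}
\item {\it $W$ has a partner if and only if it is $G(m,p,n)$, $A_5$, $F_4$,
$G_{25}$ or $G_{26}$.}
\item {\it In the last four cases there is a partner with $X$ abelian. Its group
$G$, and the degrees $d_1,\ldots,d_{n-1}$ of $G$, are}
\begin{equation}
\begin{array}{c|ccc}
W & A_5 & F_4 & G_{25},\ G_{26}\\ \hline
G & G_{32} & G_{26} & G_5\\
d_i & 12,18,24,30 & 6,12,18 & 6,12
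\end{array}
\label{table}
\end{equation}
{\it There are $W$-invariant polynomials $Q_1,\ldots,Q_{n-1}$ in the coordinates
and the Dunkl operators, depending polynomially on the couplings, which act on
invariant functions as the integrals of the elliptic model of $(X,G)$, in the
sense of (\ref{main}) below. For all couplings, these restrictions and the Euler
operator are algebraically independent. They generate a maximal commutative
algebra of $W$-invariant differential operators with rational coefficients.}
\item {\it For $A_5$ and $F_4$, substituting creation and annihilation operators
in the $Q_i$ completes $\Hc$ to $n$ algebraically independent commuting
differential operators. In particular (\ref{HN}) with $N=6$ belongs to a family of
six such operators, for every $\beta$.}
\end{enumerate}
What is extended here is the identification of the conserved quantities and of the
Fock spaces. We do not claim that the new operators are self-adjoint or
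diagonalizable. The two main ingredients taken from the literature are the
elliptic models of Etingof, Felder, Ma and Veselov \cite{EFMV} and the flat
structures of Couwenberg, Heckman and Looijenga \cite{CHL}.

\bigskip

We first recall the operator formalism. The pointwise stabilizer of a mirror $Y$
is cyclic, of order $e_Y$. For $0\le l<e_Y$, let $\varepsilon_{Y,l}$ be the
primitive idempotent of its group algebra that fixes $\alpha_Y^{\,l}$. The Dunkl
operators \cite{Dun,DO} are
\begin{equation}
D_j=\pa_j+\sum_Y\frac{\pa_j\alpha_Y}{\alpha_Y}
\sum_{l=1}^{e_Y-1}e_Y\,k_{Y,l}\,\varepsilon_{Y,l},
\label{Dunkl}
\end{equation}
with $W$-invariant couplings $k_{Y,l}$. We write $\beta_Y=k_{Y,1}$ when $e_Y=2$.
The $D_j$ commute, and together with the $x_j$ and $W$ they generate the rational
Cherednik algebra $\cA$. A $W$-invariant $Q\in\cA$ acts on invariant functions as
a differential operator $\Res Q$, and $\Res$ is multiplicative. We put
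\begin{equation}
E=\sum_j x_j\pa_j=\Res\sum_j x_jD_j,\qquad
\psi_0=\prod_Y\alpha_Y^{\,\sum_l k_{Y,l}} .
\end{equation}

For real $W$ the algebra $\cA$ has an automorphism $\rho$ which fixes $W$
\cite{K1,EG}:
\begin{equation}
\rho(x_j)=A_j^\dagger=\frac{x_j-D_j}{\sqrt2},\qquad
\rho(D_j)=A_j=\frac{x_j+D_j}{\sqrt2}.
\end{equation}
In terms of it,
\begin{equation}
\psi_0^{-1}\circ\Hc\circ\psi_0=\Res\rho\Big(\sum_jx_jD_j\Big)+\frac n2+\sum_Y\beta_Y .
\label{HcE}
\end{equation}
The equation $\Res Q=0$ is equivalent to $Q\sum_{w\in W}w=0$, which is preserved
by $\rho$. Hence the operators $\Res\rho(Q)$ obey exactly the same relations as the
operators $\Res Q$. Our task is thus to find commuting operators $\Res Q$ which
commute with $E$. In this form it also makes sense for complex $W$.

The operators $\Res Q$ can be recognized from their behaviour at the mirrors. The
idea is related to the description of quasi-invariants in \cite{BC}; we prove what
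we need. Let $\cO$ denote the germs of holomorphic functions at a generic point of a
hypersurface $t=0$. We say that a differential operator {\it has exponent $a$}
there if it preserves $t^a\cO$. This does not depend on the choice of the local
equation $t$.

Let a finite group act by affine maps on a vector space or a complex torus. Near a
generic point of a reflection hypersurface, choose affine coordinates $(z,y)$ such
that the stabilizer, of order $m$, rotates $z$ and fixes $y$. Let $\varepsilon_l$ be
its primitive idempotent that fixes $z^l$, and put $t=z^m$. Consider operators
which have, at each point of the orbit, the form
\begin{equation}
\pa_v+\frac{\pa_vz}{z}\sum_{l=0}^{m-1}\gamma_l\,\varepsilon_l
+\sum_g(\mbox{holomorphic function})\cdot g ,
\label{local}
\end{equation}
where $v$ is a constant vector and the constants $\gamma_l$ are fixed.

\medskip\noindent
(A) {\it If $Q$ is an invariant polynomial in such operators and in holomorphic
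functions, then $\Res Q$, written in the coordinates $(t,y)$, has the exponents}
\begin{equation}
a_0=-\frac{\gamma_0}{m},\qquad a_l=1-\frac{l+\gamma_l}{m}\quad(1\le l<m).
\label{expo}
\end{equation}

To see this, fix $l$. Let the stabilizer act on the germs $z^{-\gamma_l}f(z,y)$,
with $f$ holomorphic, in such a way that $z^{-\gamma_l}$ transforms like $z^l$.
Induce this representation to the whole group. The resulting space $M_l$ has one
copy of these germs at each point of the orbit. Decompose $f$ under the stabilizer.
The non-invariant components are divisible by $z$, so (\ref{local}) produces no pole
from them. If $f$ is invariant, $\sum_j\gamma_j\varepsilon_j$ multiplies
$z^{-\gamma_l}f$ by $\gamma_l$, and the resulting pole cancels the one from the
derivative of $z^{-\gamma_l}$. Thus (\ref{local}) preserves $M_l$. The invariant
vectors of $M_l$ form the space $t^{a_l}\cO$, and $Q$ acts on them as $\Res Q$. This
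proves (A).

For (\ref{Dunkl}), with $t=\alpha_Y^{e_Y}$, the exponents are
\begin{equation}
b_{Y,0}=0,\qquad b_{Y,l}=1-\frac{l}{e_Y}-k_{Y,l}\quad(1\le l<e_Y).
\end{equation}
They characterize the restricted operators.

\medskip\noindent
(B) {\it Let $I$ be a $W$-invariant differential operator on $V$ which commutes with
$E$. Let its coefficients be polynomial in the couplings $k$ and rational in $x$, with
poles only on the mirrors. Suppose that, for all $Y$, $l$ and $k$, it maps the
homogeneous elements of $t^{b_{Y,l}}\cO$ into $t^{b_{Y,l}}\cO$. Then $I=\Res Q$, where
$Q$ is $W$-invariant, polynomial in $k$, and a combination of monomials $x^\mu D^\nu$
with $|\mu|=|\nu|\le\operatorname{ord}I$.}

\medskip
Fix a mirror $Y$ and drop it from the notation. Let $y$ be $n-1$ linear coordinates
fixed by its stabilizer, and let $\vartheta=t\pa_t$. Laurent expansion gives
\begin{equation}
I=\sum_{r,\mu}t^{-r}\,q_{r,\mu}(y,\vartheta)\,\pa_y^\mu ,
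\end{equation}
where $r$ is bounded above and $q_{r,\mu}$ is polynomial in $\vartheta$ and $k$. Apply
$I$ to $t^{b_l+i}$ times an arbitrary monomial in $y$. The hypothesis gives
\[
q_{r,\mu}(y,b_l+i)=0\qquad(0\le i<r,\ 0\le l<e).
\]
For $r>0$ and generic $k$ these are $er$ distinct roots. Hence $q_{r,\mu}$ is zero or has
degree at least $er$ in $\vartheta$. Since $t^{-r}=\alpha^{-er}$ and
$\vartheta=e^{-1}\alpha\pa_\alpha$, the principal symbol of $I$ has no pole on $Y$.

This holds for every mirror, so the symbol is a $W$-invariant polynomial
$\sigma(x,\xi)$. It has equal degrees in $x$ and $\xi$, because $[E,I]=0$. Let
$Q'=\sigma(x,D)$, with all the $D_j$ placed on the right. Then $Q'$ is invariant.
The operator $I-\Res Q'$ has lower order, and by (A) it satisfies the same
hypotheses as $I$. Induction on the order proves (B).

\bigskip

We turn to the elliptic models. Let $G$ be an irreducible reflection group acting
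on an abelian variety $X$ and fixing the origin, with basic invariants $P_i$ of degrees
$d_i$. For a reflection hypertorus $T\subset X$, let $s_T$ be the standard generator
of its generic stabilizer, of order $m_T$. The couplings are a $G$-invariant function
$C(T,j)$, $1\le j<m_T$. The elliptic Dunkl operators act on a flat line bundle with
generic parameter $\lambda$, and are
\begin{equation}
\nabla_v+\sum_{T,j}C(T,j)\,(f^\lambda_{T,j},v)\,s_T^{\,j}.
\label{ellD}
\end{equation}
Here $f^\lambda_{T,j}$ has a simple pole with residue $1$ on $T$ and no other pole.

Substitute (\ref{ellD}) for the momenta in the classical rational Calogero--Moser
Hamiltonians of $G$. The positions are determined by $\lambda$, and the rational couplings
are certain linear functions of $C$. Theorem 3.1 of \cite{EFMV} states that the
resulting operators are regular at $\lambda=0$ and that their values there are
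$G$-invariant. It further states that their restrictions $L_i^C$ to invariant functions
are commuting differential operators with symbols $P_i$, regular off the hypertori.

We need two consequences of this construction. First, the classical Hamiltonians
are homogeneous polynomials of degree $d_i$ in the momenta and the couplings together.
So $L_i^C$ is polynomial in $C$, of total degree at most $d_i$ in $C$ and the
derivatives.

Secondly, in a local flat trivialization, (\ref{ellD}) has the form (\ref{local}) with
\[
\sum_l\gamma_l\,\varepsilon_l=\sum_{j=1}^{m_T-1}C(T,j)\,s_T^{\,j}.
\]
This equation is a linear bijection between the couplings on $T$ and the vectors
$(\gamma_l)$ with $\sum_l\gamma_l=0$. The substituted Hamiltonians preserve the spaces
$M_l$ for generic $\lambda$. By Cauchy's formula on a small circle around $T$, so do
their limits at $\lambda=0$. Hence $L_i^C$ has the exponents (\ref{expo}). The
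$G$-orbits of hypertori correspond to the branch divisors of $X\to X/G$, and we obtain:

\medskip\noindent
(C) {\it On each branch divisor of $X\to X/G$, of index $m$, prescribe numbers
$a_0,\ldots,a_{m-1}$ with sum $(m-1)/2$. There is a coupling $C$, affine linear in
these numbers, such that every $L_i^C$ has all of them as exponents.}

\bigskip

Next we construct $X$ for $W=A_5$, $F_4$ and $G_{26}$. We begin with a remark on
branching. An element of $W$ which fixes a hyperplane of $\PP(V)$ pointwise has an
eigenvalue of multiplicity at least $n-1$. The order of this eigenvalue divides at least
$n-1$ of the degrees of $W$ \cite{Spr}. If $W$ is primitive, $n\geq3$ and
$W\neq G_{25}$, the table of degrees shows that it then divides all of them, so the
eigenvalue is a scalar in $W$. For these groups, therefore, the only branch divisors of
$\PP(V)\to\PP(V)/W$ are the images of the mirrors, and the indices are $e_Y$.

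Let $W_0$ be $A_5$, $D_4$ or $B_3$, acting on $V_0=\CC^n$. Each has Coxeter number $6$.
Consider the Dunkl connection of \cite{CHL} with weight $\kappa=1/3$ on every mirror.
An irreducible intersection $L$ of mirrors has weight $\kappa_L=h_L/6$, where $h_L$ is the
Coxeter number of its pointwise stabilizer. Thus $\kappa_{\{0\}}=1$, which is the flat
(parabolic) case. Moreover $1-\kappa_L=2/3$ for a mirror, and $1-\kappa_L$ is $1/2$, $1/3$
or $1/6$ for the other irreducible $L\ne\{0\}$. So the Schwarz condition holds, with
symmetry group $W_0$. The uniformization theorem for the flat case
(\cite{CHL}, Sections 3--5) then gives the following.

\medskip\noindent
{\it The developing map induces an isomorphism
$\PP(V_0)/W_0\cong\CC^{n-1}/\Gamma_0$, where $\Gamma_0$ is a discrete cocompact group of
unitary motions. The branch divisors are the images of the mirrors, each of index $3$.}

\medskip
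From this we obtain $\PP(V)/W\cong\CC^{n-1}/\Gamma$ in our three cases.
\begin{itemize}
\item For $W=A_5$, take $\Gamma=\Gamma_0$.
\item The group $F_4$ normalizes the group $D_4$ of its long roots and preserves the
connection. Its elements therefore lift to affine maps of $\CC^3$. These lifts form a
group $\Gamma$ which contains $\Gamma_0$ with index $6$. The branch index is $3$ on the
long mirrors and $2$ on the short ones.
\item The orbit spaces of $G_{26}$ and $B_3$ are isomorphic, compatibly with the
discriminants and, up to a factor $3$, with the gradings \cite{OS}. Take
$\Gamma=\Gamma_0$. The branch index is $3$ on both classes of mirrors.
\end{itemize}

By Bieberbach's theorem the translations in $\Gamma$ form a lattice $\Lambda$ of finite
index. Put $X=\CC^{n-1}/\Lambda$ and $G=\Gamma/\Lambda$. The torus $X$ is finite over a
projective variety, so it is an abelian variety. The group $\Gamma$ is generated by
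reflections, because the smooth locus of the weighted projective space $\PP(V)/W$ is
simply connected.

To identify $G$, take in the three cases the line fixed by a parabolic subgroup
\[
A_4\subset A_5,\qquad B_3\subset F_4,\qquad B_2\subset B_3 ,
\]
where the second has two long simple roots. Near the corresponding point, the
projective quotient is the orbit space of this subgroup. The stabilizer in $\Gamma$ of a
point above it is therefore the Artin group of the subgroup, with each generator given the
order of its branch index. These are Coxeter's presentations \cite{Cox}
\[
3[3]3[3]3[3]3=G_{32},\qquad 3[3]3[4]2=G_{26},\qquad 3[4]3=G_5 .
\]
The first two groups are primitive, and no other primitive reflection group of the same
rank has order divisible by theirs. So they equal $G$. In the third case $G$ contains
$G_5$ and is generated by reflections of order $3$, so it is $G_5$ or $G_{20}$. The
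icosahedral group $G_{20}$ preserves no lattice. This gives the groups in (\ref{table}).

In each case $G$ has a central element with linear part $\zeta=e^{\pi\mathrm i/3}$. Since
$1-\zeta=\zeta^{-1}$ is an automorphism of $\Lambda$, this element has exactly one fixed
point on $X$. That point is fixed by all of $G$. We take it as the origin, so that (C)
applies.

The branching has the same pattern in all three cases. Call {\it distinguished} the $15$
mirrors of $A_5$, the $12$ long mirrors of $F_4$, and the $9$ mirrors of order two of
$G_{26}$. There are $3n$ of them, and they have $e_Y=2$ and branch index $3$ in $X$. On every
other mirror the branch index equals $e_Y$. Thus the elliptic model has exactly one exponent
more than (B) requires. We use it to accommodate the energy, much as in coupling constant
metamorphosis \cite{HGDR}.

\bigskip

We can now write down the conserved quantities. Let $\beta$ be the coupling on the
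distinguished mirrors, and put
\begin{equation}
\Delta=\prod_{Y\ \mathrm{distinguished}}\alpha_Y^2,\qquad u=\frac{1}{6n}\log\Delta .
\end{equation}
Let $\theta$ denote linear coordinates on $X$. Then $(u,\theta)$ are local coordinates on
$V$ away from the mirrors and a set of codimension two, and $E=\pa_u$ in these coordinates.

Multiplication by $\psi_0$ shifts the exponents $b_{Y,l}$ to
\[
\tilde b_{Y,l}=b_{Y,l}+\frac1{e_Y}\sum_jk_{Y,j},\qquad
\sum_l\tilde b_{Y,l}=\frac{e_Y-1}{2}.
\]
On a distinguished mirror these are $\beta/2$ and $(1-\beta)/2$. For $d\in\CC$, let $C(d)$ be
the coupling given by (C) for the following exponents. On the image of the distinguished
mirrors take
\begin{equation}
\frac\beta2-\frac{d}{6n},\qquad\frac{1-\beta}{2}-\frac{d}{6n},\qquad\frac12+\frac{d}{3n},
\label{three}
\end{equation}
whose sum is $1$. On the other branch divisor, if there is one, take the $\tilde b_{Y,l}$.
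Then $C(d)$ is affine linear in $d$ and $k$. Since $L_i^{C(d)}$ is polynomial in $d$, and $\pa_u$
commutes with all its coefficients, we may define
\begin{equation}
I_i=\psi_0^{-1}\circ L_i^{C(\pa_u)}(\theta,\pa_\theta)\circ\psi_0
\qquad(i=1,\ldots,n-1).
\label{Ii}
\end{equation}
These operators have order $d_i$ and are polynomial in $k$. They commute with $E$. They also
commute with each other, because $[L_i^C,L_j^C]=0$ identically in $C$.

Let us check the remaining hypotheses of (B). The field $\CC(X)^G$ is the field of
$W$-invariant rational functions of degree zero on $V$. Use $\Delta$ and a transcendence basis
of this field as coordinates. In them, $L_i^{C(\pa_u)}$ is visibly $W$-invariant with rational
coefficients, and conjugation by $\psi_0$ keeps these properties. At a generic point of a
hypersurface other than a mirror, $(u,\theta)$ are coordinates and $L_i^C$ is regular. So $I_i$
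has poles only on the mirrors.

Now take a generic point of a distinguished mirror $Y$. Choose a linear form $r$ which is fixed
by the reflection and does not vanish at the point, and put $\tau=(\alpha_Y/r)^2$. Let $\cO'$ be
the germs of holomorphic functions on $\PP(V)/W$ at the image of the point. Then $e^u$ is
$r\,\tau^{1/(6n)}$ times a unit of $\cO'$. Hence the elements of degree $d$ in
$t^{\tilde b_{Y,l}}\cO$ form the space
\begin{equation}
r^d\,\tau^{\tilde b_{Y,l}}\,\cO'=e^{du}\,\tau^{\tilde b_{Y,l}-d/(6n)}\,\cO' .
\end{equation}
On this space $L_i^{C(\pa_u)}$ acts as $L_i^{C(d)}$, which preserves it by (\ref{three}). On the
other mirrors $\Delta$ is generically nonzero, and the same argument works without the shift
$d/(6n)$. Therefore (B) applies, and we arrive at
\begin{equation}
\psi_0^{-1}\circ L_i^{C(\pa_u)}\circ\psi_0=\Res Q_i,\qquad
Q_i=\sum_{|\mu|=|\nu|\le d_i}c_{i,\mu\nu}(k)\,x^\mu D^\nu ,
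\label{main}
\end{equation}
with $Q_i$ invariant and $c_{i,\mu\nu}$ polynomial. Where the symbol of $E$ vanishes, the symbol
of (\ref{main}) is $P_i$. So $P_i$ has no poles on $T^*\PP(V)$, and $(X,G)$ is a partner.

Fix the couplings. A polynomial relation among $E$ and the $I_i$ gives, after conjugation by
$\psi_0$, a relation $F(d,L_1^{C(d)},\ldots,L_{n-1}^{C(d)})=0$ for every $d$. The symbols $P_i$
are algebraically independent, so $F=0$.

For maximality, let $J$ be an invariant differential operator with rational coefficients which
commutes with $E$ and the $I_i$. Then $\psi_0\circ J\circ\psi_0^{-1}$ is a polynomial in $d=\pa_u$
whose coefficients are $G$-invariant operators on $X$. Let $\sigma(\theta,p;d)$ be its leading
symbol with respect to $\pa_\theta$ alone. We have $\{P_i(p),\sigma\}=0$ for all $i$. The Jacobian
of the $P_i$ is nonzero, so $\sigma$ is independent of $\theta$. Being $G$-invariant, it is a
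polynomial in $d$ and the $P_i$. Subtracting the same polynomial in $\pa_u$ and the
$L_i^{C(\pa_u)}$ lowers the order in $\pa_\theta$. By induction $J\in\CC[E,I_1,\ldots,I_{n-1}]$.

It remains to treat $G_{25}$. Since $G_{26}=G_{25}\times\{\pm1\}$, the two groups have the same
projective quotient and the same invariant operators of degree zero. The Dunkl operators of
$G_{25}$ are those of $G_{26}$ at $\beta=0$. This completes the proof of statement 2.

For $A_5$ and $F_4$, it follows from (\ref{HcE}) that
\begin{equation}
\Hc,\qquad \psi_0\circ\Res\Big(\sum_{\mu,\nu}c_{i,\mu\nu}(k)\,(A^\dagger)^\mu A^\nu\Big)\circ\psi_0^{-1}
\quad(i=1,\ldots,n-1)
\label{family}
\end{equation}
commute and are algebraically independent. For $A_5$ they involve only the relative coordinates
of the six particles. Adding the total momentum proves statement 3. In this case the
coordinates on $X$ are the Lauricella integrals \cite{Loo}
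\begin{equation}
\theta_j=\int_{x_j}^{x_{j+1}}\prod_{k=1}^6(\eta-x_k)^{-1/6}\,d\eta\qquad(j=1,\ldots,4),
\end{equation}
which take the place of the Sutherland angles $-\mathrm i\log x_j$.

The Fock spaces correspond as well. Let $\varphi$ run over the invariant polynomials of degree
$\ell$, and put $d=\ell+\sum_Y\beta_Y$ and $|0\rangle=\exp(-|x|^2/2)$. By (\ref{main}), the
bijection
\begin{equation}
\psi_0\,\varphi(A^\dagger)|0\rangle\ \longleftrightarrow\ \psi_0\,\varphi\,\Delta^{-d/(6n)}
\label{Fock}
\end{equation}
intertwines the conserved quantities (\ref{family}) on the level of energy $d+n/2$ with the
operators $L_i^{C(d)}$ on a finite-dimensional space of multivalued functions on $X$. The
elliptic eigenfunctions in this space play the role that the Jack polynomials play in \cite{K1}.

\bigskip

Finally we show that no other group has a partner. The irreducible groups of rank at least three
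that remain are
\begin{equation}
\begin{gathered}
A_4,\quad A_n\ (n\ge6),\quad H_3,\quad H_4,\quad E_6,\quad E_7,\quad E_8,\\
G_{24},\quad G_{27},\quad G_{29},\quad G_{31},\quad G_{32},\quad G_{33},\quad G_{34}.
\end{gathered}
\label{rest}
\end{equation}
Each has a single class of mirrors, with $e=3$ for $G_{32}$ and $e=2$ otherwise. Suppose that one
of them has a partner $(X,G)$.

Let $Y\subset\PP(V)$ be an irreducible hypersurface whose image meets $X/G$. Let $m_Y$ be the branch
index of $X$ over that image, and put $e_Y=1$ if $Y$ is not a mirror. Near a generic point we can
choose normal coordinates $\alpha$ on $\PP(V)$ and $z$ on $X$, with common tangential coordinates,
such that $\alpha^{e_Y}=z^{m_Y}$. Then
\begin{equation}
\pa_z=\frac{m_Y}{e_Y}\,\alpha^{1-e_Y/m_Y}\,\pa_\alpha .
\label{normal}
\end{equation}
The momenta of $X$ are integral over their $G$-invariants, which have no poles. They are therefore
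locally bounded on $T^*\PP(V)$, and so is the symbol of $\pa_z$. Hence $m_Y\ge e_Y$.

We claim that equality holds on the mirrors. If $X$ is a torus, $G$ is a group of integer matrices,
so $m_Y\le2$ and the claim follows. If $X$ is abelian, $X/G$ is all of $\PP(V)/W$. A power of the
volume form of $X$ then gives a rational pluricanonical form on $\PP(V)$. Computing the degree of
its divisor by (\ref{normal}), we get
\begin{equation}
\sum_Y\Big(1-\frac{e_Y}{m_Y}\Big)\deg Y=n,
\end{equation}
where every term is non-negative. If $m_Y>e$ on the mirrors, there are at most $(e+1)n$ mirrors. In
(\ref{rest}) this holds only for $A_4$, and there $m_Y=3$ is forced. The ten mirrors then contribute
$10/3$, and the other hypersurfaces must contribute $2/3$. But a $W$-orbit of hypersurfaces has total
degree at least $2$, so each of the other orbits contributes $0$ or at least $1$. This proves the
claim.

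Let $X'$ be the normalization of $X$ in the compositum of the function fields of $X$ and $\PP(V)$. By
the claim, $X'\to X$ is unramified in codimension one. By purity of the branch locus it is
unramified everywhere. Its Galois group is abelian, since $\pi_1(X)$ is. The Galois group of $X'$ over
$X/G$ is thus an extension of $G$ by an abelian group, and it maps onto $W$ modulo scalars. Write
$R(W)$ for the largest solvable normal subgroup of $W$. We conclude that
\begin{equation}
W/R(W)\ \mbox{is a quotient of}\ G .
\label{quot}
\end{equation}

The group $G$ preserves a lattice, so the real parts of its traces are rational. It therefore has no
irreducible factor $G_{16},\ldots,G_{22}$, $H_3$, $H_4$ or $G_{27}$. The next table, read off from the
classification \cite{LT}, gives the non-abelian composition factor of each group in (\ref{rest}). It
also gives the least rank of an irreducible reflection group, other than those just excluded, which
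has that composition factor.
\[
\begin{array}{l|l|c}
W & \mbox{composition factor} & \mbox{least rank}\\ \hline
G_{24} & PSL_2(7) & 3\\
H_3,\ A_4,\ H_4,\ G_{29} & \Alt_5 & 4\\
G_{27},\ G_{31} & \Alt_6 & 4\\
G_{32},\ G_{33},\ E_6 & PSp_4(3) & 4\\
G_{34} & PSU_4(3) & 6\\
E_7 & Sp_6(2) & 7\\
E_8 & \Omega_8^+(2) & 8\\
A_n\ (n\ge6) & \Alt_{n+1} & n
\end{array}
\]
Since $G$ has rank at most $n-1$, (\ref{quot}) leaves only $W=G_{33}$ and $W=E_6$.

For $W=G_{33}$ we must have $G=G_{32}$. This group is not real, so $X$ is abelian, and the claim gives
$m_Y=2$ on the mirrors. But $G_{32}$ has no reflection of order two.

For $W=E_6$, the group $G$ is $G_{33}$ or the product of $G_{32}$ with a cyclic group. In both cases
$G/R(G)=PSp_4(3)$ has order $25920$. On the other hand $R(W)$ is trivial and $|W|=51840$, which
contradicts (\ref{quot}). Statement 1 is proved.

\bigskip

To summarize, among the irreducible groups of rank at least three, the correspondence between the
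Calogero and Sutherland models extends to exactly four primitive groups once elliptic partners are
admitted. It identifies the six-body model (\ref{HN}) with the elliptic model of $G_{32}$, level by
level, and supplies its commuting conserved quantities. Statement 1 excludes only integrals that
come from a partner, and says nothing about other commuting families for the groups (\ref{rest}).
We have not determined the joint spectrum on the spaces (\ref{Fock}), or whether the eigenfunctions
span them.

\end{document}
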